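\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tcolorbox}
\usepackage[round]{natbib}
\DeclareMathOperator{\lca}{LCA}
\DeclareMathOperator{\VC}{VC}
\DeclareMathOperator{\gap}{gap}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{question}{Main Question}

\title{Optimal Embeddings of Hierarchies and Tree-Like Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{reachability embedding} gives each vertex of a directed graph two vectors, so that the sign of an inner product tells whether one vertex can reach another. For $n$-vertex graphs of treewidth $t$, Gokhale et al.\ (2026) placed the required dimension between $\Omega(t/\log(n/t))$ and $O(t\log n)$. A similar gap was left in contrastive learning by Alon et al.\ (2024): the number of triplet comparisons needed to learn a tree metric was known only to lie between $\Omega(n)$ and $O(n\log n)$.

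We close both gaps. First, dimension $3t+6$ suffices for every $n$, and the optimal dimension is $\Theta(t)$. For arbitrary nonnegative arc lengths, a single embedding of this dimension makes every ball a halfspace. Second, triplet comparisons in metrics of treewidth $t$ have VC dimension $\Theta(\min\{nt,n^2\})$, which is $\Theta(n)$ for trees. We also determine the VC dimension for $\ell_\infty^d$, where it is $\Theta(\min\{nd,n^2\})$, and for $\ell_1^d$ and every other odd exponent, where an extra factor $\log d$ is necessary and sufficient. Our starting point is the embedding of a tree into the line that Arvanitakis, Chatziafratis, Luo and Makarychev used to learn phylogenies from quartets. We store a matrix in each gap of their embedding and read it back by integration.
\end{abstract}

\section{Introduction}
How many coordinates does it take to describe a hierarchy? The question arises when a search system stores documents as vectors and decides relevance by an inner product. Documents often belong to a taxonomy, and a query should then retrieve everything below it. \citet{you} began the theoretical study of this setting, and \citet{gokhale} studied it in the following form.

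\begin{problem}[Reachability Embedding]\label{prob:reach}
Given a directed graph $G$ on $n$ vertices, find vectors $a_x,b_y\in\R^d$, with $d$ as small as possible, such that $\ip{a_x,b_y}>0$ if and only if $G$ has a directed path from $x$ to $y$.
\end{problem}

Some acyclic graphs require $d=\Omega(n)$, whereas $d=3$ suffices for rooted trees \citep{gokhale}. The natural parameter between these extremes is the treewidth $t$ of the underlying undirected graph. Gokhale et al.\ construct an embedding of dimension $O(t\log n)$, spending $O(t)$ coordinates on each level of a separator recursion. Their lower bound is $\Omega(t/\log(n/t))$.

\subsection{Learning Distances from Comparisons}
Often the hierarchy is unknown, and must be learned from statements such as ``$x$ is closer to $y$ than to $z$.'' Fix a set $V$ of $n\ge3$ items. A distance function $\rho$ on $V$ labels an ordered triplet $(x,y,z)$ of distinct items with $1$ if $\rho(x,y)<\rho(x,z)$, and with $0$ otherwise. We call $x$ the \emph{anchor}.

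\begin{problem}[Contrastive Learning]\label{prob:learn}
Let $\D$ be a class of distance functions on $V$. Given labeled triplets drawn from an arbitrary unknown distribution, find, with probability $1-\delta$, a member of $\D$ whose error on a fresh triplet is within $\epsilon$ of the best in $\D$.
\end{problem}

A set of triplets is \emph{shattered} if each of its labelings is produced by some $\rho\in\D$. We write $\VC(\D)$ for the largest size of a shattered set. For fixed small $\epsilon$ and $\delta$, the sample complexity of Problem~\ref{prob:learn} is $\Theta(\VC(\D))$; see \citet[Theorem 6.8]{ssbd}.

\citet{alon} determined this quantity for arbitrary distances, for cosine similarity, and for $\ell_p^d$ with $p$ even. Three entries of their table of results were not tight. One concerns learning with a margin, and has since been taken up by \citet{margin}. The other two concern tree metrics and odd $p$, and in both the bounds differ by a factor $\log n$. Tree metrics are the case $t=1$ of the following class.

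\begin{definition}[Metrics of Treewidth $t$]
A distance function on $V$ has treewidth at most $t$ if it is the restriction to $V$ of the shortest-path distance in a connected undirected graph of treewidth at most $t$ with nonnegative edge lengths. The graph may have any number of vertices outside $V$.
\end{definition}

\begin{question}
Is the factor $\log n$ inherent in representing and learning tree-like structures? What are the correct bounds for Problems~\ref{prob:reach} and~\ref{prob:learn}?
\end{question}

\subsection{Our Results: Dimension $\Theta(t)$ and $\Theta(nt)$ Samples}

\paragraph{Embedding Dimension.} Our first result removes the dependence on $n$ and is linear in $t$. It covers all distance thresholds as well as reachability.

\begin{tcolorbox}
\begin{theorem}[Optimal Reachability Embeddings]\label{th:embed}
Let $G$ be a directed graph of treewidth at most $t$, with nonnegative arc lengths and distance function $\rho$. There are vectors $b_y\in\R^{3t+6}$ such that, for every vertex $x$ and every radius $r\ge0$, some vector $a_{x,r}$ satisfies
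\[
\ip{a_{x,r},b_y}>0\iff\rho(x,y)\le r\qquad\text{for all vertices }y.
\]
In particular, $G$ has a reachability embedding of dimension $3t+6$.

Conversely, for all $n>t\ge 1$, some acyclic graph with $n$ vertices and treewidth at most $t$ requires dimension $\Omega(t)$. If $n\ge t+2^t$, some such graph requires dimension at least $t$.
\end{theorem}
\end{tcolorbox}

The lower bound is elementary, and our contribution is the upper bound. Given a tree decomposition, the reachability embedding can be computed in polynomial time. In dimension $9t+12$, coordinates with $O(t\log(2t)\log^3n)$ bits suffice (Section~\ref{sec:precision}).

\paragraph{Sample Complexity.} The representation behind Theorem~\ref{th:embed} describes all $n^2$ distances with $O(nt)$ real parameters and polynomials of degree two. This determines the VC dimension.

\begin{tcolorbox}
\begin{theorem}[Learning Tree-Like Metrics]\label{th:vc}
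For $t\ge1$, metrics of treewidth at most $t$ on $n$ items have VC dimension $\Theta(\min\{nt,n^2\})$. In particular, tree metrics have VC dimension $\Theta(n)$.
\end{theorem}
\end{tcolorbox}

Finally, consider the distances induced by maps from $V$ to $\ell_p^d$. For even $p$ the VC dimension is $\Theta_p(\min\{nd,n^2\})$. For odd $p$, \citet{alon} proved the same lower bound, the upper bound $O_p(\min\{nd\log n,n^2\})$, and the bound $O(n)$ for constant $d$. Neither of their general bounds turns out to be tight.

\begin{tcolorbox}
\begin{theorem}[Learning $\ell_p$ Distances]\label{th:lp}
The VC dimension of $\ell_\infty^d$ distances on $n$ items is $\Theta(\min\{nd,n^2\})$. For every odd integer $p\ge1$, the VC dimension of $\ell_p^d$ distances is
\[
\Theta_p\big(\min\{nd\log(2d),\,n^2\}\big).
\]
The lower bound in this formula holds for every real $p\ge1$ that is not an even integer.
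\end{theorem}
\end{tcolorbox}

Thus, when $n$ is large, learning an $\ell_1$ embedding needs $\Theta(\log d)$ times as many samples as learning an $\ell_2$ or $\ell_\infty$ embedding of the same dimension. We do not prove a matching upper bound for non-integer $p$. Theorems~\ref{th:vc} and~\ref{th:lp} concern the number of samples only, and make no claim about running time.

\subsection{Further Related Work}
Our main tool comes from \citet[Section 5]{quartets}. They place the leaves of a tree in a Cantor-like subset of the line, where the distance between two leaves reveals the depth of their lowest common ancestor. Quartets then become signs of polynomials of bounded degree, and the theorem of \citet{warren} improves the $O(n\log n)$ counting bound on the Natarajan dimension to $O(n)$. They consider only the topology of the tree. We use the same intervals, and add a way of storing numerical data in them. Warren's theorem was applied to VC dimension by \citet{gj}, and to contrastive learning by \citet{alon}.

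\citet{fmm} proved that posets with cover graphs of bounded treewidth have bounded Boolean dimension. A bound for Problem~\ref{prob:reach} that is independent of $n$ can be extracted from their result. However, their construction uses a number of linear orders that is at least exponential in $t$, and it does not handle arc lengths. \citet{jmpw} extended it to clique-width.

Replacing a distance $\rho$ by $\omega^\rho$ for small $\omega$ is standard in tropical geometry, where tree metrics form the tropical Grassmannian of lines \citep{ss}. That description also gives a route to the case $t=1$ of Theorem~\ref{th:vc}. The matrices of Definition~\ref{def:real} are known in numerical analysis as hierarchically semiseparable \citep{cgp}. They are used there to approximate Cauchy-like matrices \citep{pan}, and Theorem~\ref{th:gap} is an approximation in the opposite direction. Our lower bound for $\ell_p$ follows the idea by which \citet{glm} showed that boxes on the $d$-dimensional torus have VC dimension of order $d\log d$: each coordinate selects one set of about $\log d$ points.

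\paragraph{Roadmap.} Section~\ref{sec:overview} describes the ideas. Section~\ref{sec:embed} derives Theorem~\ref{th:embed} from a procedure that we call \emph{gap integration}, and Section~\ref{sec:gap} analyzes that procedure. Section~\ref{sec:vc} proves Theorems~\ref{th:vc} and~\ref{th:lp}, using two lemmas from Appendix~\ref{app}.

\section{Technical Overview}\label{sec:overview}
A path from $x$ to $y$ meets every bag on the corresponding path of a tree decomposition. So reachability, and even the exact distance, can be read from a product of small matrices along that tree path. We would like to split this product into a part that depends on $x$ and a part that depends on $y$.

If the matrices are invertible, we can extend both halves of the tree path to the root and cancel what we added. The product then takes the form
\[
\varphi_x\,H_{\lca(x,y)}\,\psi_y,
\]
where $\varphi_x$ and $\psi_y$ are vectors and there is one matrix $H_c$ for each node $c$. The remaining difficulty is that neither $x$ nor $y$ knows the lowest common ancestor. Providing separately for every possible ancestor costs a factor equal to the depth of the tree, which explains the $\log n$ in earlier work.

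The line embedding of \citet{quartets} removes this cost. Each node owns an interval, its children own two tiny intervals at the ends, and the rest is an empty gap. The segment between the positions $s_x$ and $s_y$ of two leaves consists almost entirely of the gap of $\lca(x,y)$. We write $H_c$ on the gap of $c$, obtaining a step function $h$. The average of $h$ over the segment is then close to $H_{\lca(x,y)}$. An integral over a segment is a difference of two values of an antiderivative, and one of these depends only on $x$ and the other only on $y$. This is the split we need. A plain average would give a divided difference with denominator $s_y-s_x$, whose sign varies. We use a linearly weighted average, so that the denominator is $(s_y-s_x)^2$.

For learning, we obtain that $\omega^{\rho(x,y)}$ is approximately a ratio of two quadratic polynomials, and Warren's theorem applies. The same substitution turns the maximum in $\ell_\infty^d$ into a sum, of degree two. It turns the sum in $\ell_1^d$ into a product, of degree $2d$, which costs a factor $\log d$. To show that this cost is real, we use a constant number of coordinates to recognize an arbitrary subset of a group of $\Theta(\log d)$ anchors.

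\section{Embedding Graphs of Bounded Treewidth}\label{sec:embed}

\begin{definition}[Tree Realization]\label{def:real}
Let $X$ and $Y$ be disjoint finite sets. A \emph{realization of width $k$} of a matrix $M\in\R^{X\times Y}$ consists of
\begin{itemize}
\item a rooted tree with at most two children per node, in which the elements of $X\cup Y$ are distinct leaves;
\item $k\times k$ matrices $U_c$ and $D_c$ for every non-root node $c$, and $C_c$ for every internal node $c$.
\end{itemize}
We require the following for all $x\in X$ and $y\in Y$. If $x=x_0,\dots,x_i=c$ and $y=y_0,\dots,y_j=c$ are the paths to $c=\lca(x,y)$, then
\begin{equation}\label{eq:real}
M(x,y)=e_1^{\top}\,U_{x_0}\cdots U_{x_{i-1}}\;C_c\;D_{y_{j-1}}\cdots D_{y_0}\,e_1 .
\end{equation}
\end{definition}

We use the next theorem as a black box here, and prove it in Section~\ref{sec:gap}.

\begin{theorem}[Gap Integration]\label{th:gap}
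Suppose that $M$ has a realization of width $k$. For every $\delta>0$ there are distinct reals $s_v$, for $v\in X\cup Y$, and vectors $u_x,w_y\in\R^{3k}$ such that
\[
\left|\frac{\ip{u_x,w_y}}{(s_x-s_y)^2}-M(x,y)\right|\le\delta\qquad\text{for all }x\in X,\ y\in Y.
\]
\end{theorem}

\begin{corollary}\label{cor:threshold}
For such $M$ and $\delta$ there are vectors $b_y\in\R^{3k+3}$ with the following property. For every $x\in X$ and $\theta\in\R$ there is a vector $a$ such that $\ip{a,b_y}$ has the sign of $M(x,y)-\theta$ whenever $|M(x,y)-\theta|>\delta$.
\end{corollary}
\begin{proof}
Take $b_y=(w_y,1,s_y,s_y^2)$ and $a=(u_x,-\theta s_x^2,2\theta s_x,-\theta)$. Then $\ip{a,b_y}=\ip{u_x,w_y}-\theta(s_x-s_y)^2$. Divide by $(s_x-s_y)^2>0$ and apply Theorem~\ref{th:gap}.
\end{proof}

\subsection{From Decompositions to Realizations}
Recall that a tree decomposition of width $t$ assigns to each node $c$ of a tree a bag $B_c$ of at most $t+1$ vertices. The ends of every edge share a bag, and the bags containing any given vertex form a nonempty subtree. It follows that a connected subgraph that meets two bags also meets every bag on the tree path between them.

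For each vertex $v$ we use a row index $v^+$ and a column index $v^-$. We set $\omega^\infty=0$.

\begin{lemma}\label{lem:tw}
Let $G$ be a directed graph of treewidth at most $t$, with nonnegative arc lengths and distance function $\rho$. There is a number $\Gamma\ge1$ such that, for every $\omega\in(0,1)$, some matrix $M$ with a realization of width $t+1$ satisfies
\[
\omega^{\rho(x,y)}\le M(x^+,y^-)\le\Gamma\,\omega^{\rho(x,y)}\qquad\text{for all vertices }x,y.
\]
\end{lemma}
\begin{proof}
Take a rooted tree decomposition of width at most $t$. By duplicating bags and adding leaves, we may assume that every node has at most two children, and that every vertex $v$ has two leaves $v^+$ and $v^-$ with bag $\{v\}$. Number the vertices of each bag starting from $1$. For a node $c$ with parent $c'$, and for $v\in B_c$ and $v'\in B_{c'}$, put
\[
U_c[v,v']=\omega^{\rho(v,v')},\qquad D_c[v',v]=\omega^{\rho(v',v)}.
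\]
Pad these matrices with zeros to size $(t+1)\times(t+1)$, let every $C_c$ be the identity, and define $M$ by \eqref{eq:real}.

Let $c_0,\dots,c_m$ be the tree path from $x^+$ to $y^-$. Expanding the product gives
\[
M(x^+,y^-)=\sum_{v_0\in B_{c_0},\dots,v_m\in B_{c_m}}\omega^{\rho(v_0,v_1)+\dots+\rho(v_{m-1},v_m)},
\]
where necessarily $v_0=x$ and $v_m=y$. By the triangle inequality, each term is at most $\omega^{\rho(x,y)}$. The number of terms is at most some $\Gamma$ that depends only on the decomposition. This proves the upper bound.

For the lower bound, assume that $\rho(x,y)<\infty$ and fix a shortest path from $x$ to $y$. Suppose that $v_i\in B_{c_i}$ has been chosen on this path, with $i<m$. The part of the path from $v_i$ to $y$ meets $B_{c_i}$ and $B_{c_m}$, so it meets $B_{c_{i+1}}$. Choose $v_{i+1}$ there. The vertices $v_0,\dots,v_m$ appear in order along the path, so their term equals $\omega^{\rho(x,y)}$.
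\end{proof}

\subsection{Proof of Theorem~\ref{th:embed}}
\begin{proof}
\emph{Upper bound.} Let $0=r_0<\dots<r_m$ be the finite values of $\rho$. Choose $\omega$ so small that $\Gamma\omega^{r_{i+1}}\le\omega^{r_i}/4$ for all $i<m$. Apply Lemma~\ref{lem:tw}, and then Corollary~\ref{cor:threshold} with $k=t+1$ and $\delta=\omega^{r_m}/8$. The dimension is $3t+6$.

Given $r\ge0$, let $r_i$ be the largest of these values that is at most $r$. If $\rho(x,y)\le r$, then $M(x^+,y^-)\ge\omega^{r_i}$. Otherwise $M(x^+,y^-)\le\omega^{r_i}/4$. Hence the threshold $\theta=\omega^{r_i}/2$ separates the two cases by more than $\delta$, and the corollary provides $a_{x,r}$. Reachability is the case $r=r_m$.

\emph{Lower bound.} There are acyclic graphs on $t+1$ vertices that require dimension $\Omega(t)$ \citep{gokhale}. They have treewidth at most $t$, and we pad them with isolated vertices.

If $n\ge t+2^t$, take $t$ sinks and, for each subset of them, a source with arcs to exactly that subset. Pad as before. Deleting the sinks leaves no edges, so the treewidth is at most $t$. Suppose that the vectors of the sinks satisfy $\sum_i\mu_ib_i=0$ with some $\mu_i>0$. If $a$ is the vector of the source for $\{i:\mu_i>0\}$, then $\sum_i\mu_i\ip{a,b_i}>0$, a contradiction. So these $t$ vectors are linearly independent.
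\end{proof}

\subsection{Graphs of Bounded Clique-Width}
The same argument applies to some dense graphs. The \emph{sign-rank} of a graph is the least rank of a real matrix that is positive on its edges and negative elsewhere. A graph has \emph{clique-width} at most $k$ if it can be built from single vertices, with labels in $[k]$, by disjoint unions, relabelings of a label class, and complete joins between two label classes.

\begin{corollary}
A graph of clique-width at most $k$ has sign-rank at most $3k+3$.
\end{corollary}
\begin{proof}
Consider the binary tree of unions. Record the label of each vertex below a node $c$ at the moment the graph at $c$ is formed. The label at the parent of $c$ is a function of the label at $c$. Let $U_c$ be the $0/1$ matrix of this function, and let $D_c=U_c^\top$. Whether two vertices with lowest common ancestor $c$ end up adjacent depends only on their labels at $c$. Let $C_c$ be this $0/1$ table. Finally, give each leaf $v$ two children $v^+,v^-$ whose matrices send index $1$ to the label of $v$, and set $C_v=0$. This realizes the adjacency matrix with width $k$. Apply Corollary~\ref{cor:threshold} with $\theta=1/2$ and $\delta=1/4$.
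\end{proof}

\section{Gap Integration and Analysis}\label{sec:gap}
Throughout this section, fix a realization of $M$ of width $k$, and fix $\delta>0$.

\subsection{Moving the Data to the Lowest Common Ancestor}
\begin{lemma}\label{lem:lca}
There are row vectors $\varphi_x\in\R^k$, column vectors $\psi_y\in\R^k$, and $k\times k$ matrices $H_c$ such that $|\varphi_xH_{\lca(x,y)}\psi_y-M(x,y)|\le\delta/2$ for all $x\in X$ and $y\in Y$.
\end{lemma}
\begin{proof}
Add $\epsilon I$ to every $U_c$ and $D_c$. For all sufficiently small $\epsilon>0$, these matrices become invertible and each product \eqref{eq:real} changes by at most $\delta/2$. We use the perturbed matrices from now on.

Set $\bar U=\bar D=I$ at the root. For a node $c$ with parent $c'$, set $\bar U_c=U_c\bar U_{c'}$ and $\bar D_c=\bar D_{c'}D_c$. In the notation of \eqref{eq:real},
\[
U_{x_0}\cdots U_{x_{i-1}}=\bar U_x\bar U_c^{-1},\qquad D_{y_{j-1}}\cdots D_{y_0}=\bar D_c^{-1}\bar D_y .
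\]
Take $\varphi_x=e_1^\top\bar U_x$, $\psi_y=\bar D_ye_1$ and $H_c=\bar U_c^{-1}C_c\bar D_c^{-1}$.
\end{proof}

\subsection{Storing the Data in the Gaps}
Let $0<\gamma\le1/4$. Following \citet{quartets}, give the root the interval $[0,1]$. If an internal node $c$ has the interval $[l,l+L]$, give its first child $[l,l+\gamma L]$, and give its second child, if it has one, $[l+L-\gamma L,l+L]$. Define
\[
\gap(c)=(l+\gamma L,\ l+L-\gamma L).
\]
Incomparable nodes have disjoint intervals, and $\gap(c)$ avoids the intervals of the children of $c$. Hence the gaps are pairwise disjoint. For a leaf $v$, let $s_v$ be the left endpoint of its interval. These points are distinct.

Define a matrix-valued step function $h$ on $[0,1]$ by setting $h=H_c$ on $\gap(c)$ and $h=0$ outside the gaps. Put
\[
\Phi(s,s')=2\int_s^{s'}(s'-\tau)\,h(\tau)\,d\tau,\qquad
\Lambda=\max_{x,y,c}|\varphi_xH_c\psi_y|,
\]
where the maximum is over all $x\in X$, $y\in Y$ and internal nodes $c$. Note that $\Lambda$ does not depend on $\gamma$.

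\begin{lemma}\label{lem:avg}
For all $x\in X$ and $y\in Y$,
\[
\left|\frac{\varphi_x\Phi(s_x,s_y)\psi_y}{(s_x-s_y)^2}-\varphi_xH_{\lca(x,y)}\psi_y\right|\le8\gamma\Lambda .
\]
\end{lemma}
\begin{proof}
Let $c=\lca(x,y)$, and let $L$ be the length of its interval. Let $S$ be the segment with endpoints $s_x$ and $s_y$. These endpoints lie in the intervals of different children of $c$, so $S$ contains $\gap(c)$. Moreover, $|S|\le L$, and therefore
\[
|S\setminus\gap(c)|=|S|-(1-2\gamma)L\le2\gamma|S| .
\]
Whichever of $s_x$ and $s_y$ is larger, we have
\[
\frac{\varphi_x\Phi(s_x,s_y)\psi_y}{(s_x-s_y)^2}=\int_S\frac{2|s_y-\tau|}{|S|^2}\;\varphi_xh(\tau)\psi_y\,d\tau .
\]
The weight $2|s_y-\tau|/|S|^2$ is a probability density on $S$, and it is at most $2/|S|$. So it has mass at most $4\gamma$ outside $\gap(c)$. On $\gap(c)$ the function $\varphi_xh(\tau)\psi_y$ equals $\varphi_xH_c\psi_y$, and elsewhere it differs from this value by at most $2\Lambda$.
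\end{proof}

\subsection{Proof of Theorem~\ref{th:gap}}
\begin{proof}
Choose $\gamma$ so that $8\gamma\Lambda\le\delta/2$. By Lemmas~\ref{lem:lca} and~\ref{lem:avg}, it suffices to write $\varphi_x\Phi(s_x,s_y)\psi_y$ as an inner product in $\R^{3k}$. Let
\[
F_0(s)=2\int_0^sh(\tau)\,d\tau,\qquad F_1(s)=2\int_0^s\tau\,h(\tau)\,d\tau .
\]
Then
\[
\Phi(s,s')=\big(s'F_0(s')-F_1(s')\big)-s'F_0(s)+F_1(s).
\]
Hence $\varphi_x\Phi(s_x,s_y)\psi_y=\ip{u_x,w_y}$ for
\begin{align*}
u_x&=\big(\varphi_x,\ \ \varphi_xF_0(s_x),\ \ \varphi_xF_1(s_x)\big),\\
w_y&=\big((s_yF_0(s_y)-F_1(s_y))\psi_y,\ \ -s_y\psi_y,\ \ \psi_y\big).\qedhere
\end{align*}
\end{proof}

\subsection{Runtime and Precision}\label{sec:precision}
For reachability, give all arcs length zero, so that $U_c$ and $D_c$ are $0/1$ matrices. Each entry of $M$ is then either $0$ or at least $1$, and we use $\theta=1/2$ and $\delta=1/4$. Let $\Delta$ be the depth of the realization.

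In Lemma~\ref{lem:lca}, take $\epsilon=1/K$ with $K=16\Delta(2k)^{2\Delta}$. A product \eqref{eq:real} has at most $2\Delta$ perturbed factors, each with row sums at most $2k$. So it changes by at most $2\Delta(2k)^{2\Delta}/K=1/8$. The integer matrix $KU_c+I$ has determinant congruent to $1$ modulo $K$. Thus $U_c+\epsilon I$ is invertible, and by Cramer's rule its inverse has entries of absolute value at most $(2kK)^k$. The same holds for $D_c$.

Consequently, $\Lambda$ and all entries of $\varphi_x,\psi_y,H_c$ are at most $2^W$ in absolute value, for an integer $W=O(k\Delta^2\log(2k))$. Take $\gamma=2^{-W-6}$. Each value of $F_0$ or $F_1$ that we need is a sum over gaps, so the construction runs in polynomial time in exact rational arithmetic.

Since $|s_x-s_y|\ge\gamma^\Delta/2$, every final inner product has absolute value at least $\gamma^{2\Delta}/16$. All coordinates are at most $2^{O(W)}$ in absolute value. Rounding them to $O(W\Delta)$ bits therefore preserves every sign.

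A graph of treewidth $t$ has a rooted binary decomposition of width at most $3t+2$ and depth $O(\log n)$ \citep{bh}. The leaves $v^\pm$ can be added while keeping the depth $O(\log n)$. With $k=3t+3$, we obtain dimension $9t+12$ and $O(t\log(2t)\log^3n)$ bits per coordinate.

\section{VC Dimension of Triplets}\label{sec:vc}
Every class satisfies $\VC(\D)<n^2$, as shown by \citet{alon}. We recall the reason, which also covers ties. View the shattered triplets $(x,y,z)$ with a fixed anchor $x$ as edges $yz$. A cycle could be labeled so that the distance from $x$ never decreases around it and increases at least once. So these edges form a forest.

The remaining upper bounds use the following theorem.

\begin{theorem}[\citealp{warren}]\label{th:warren}
Let $m\ge N\ge2$, and let $f_1,\dots,f_m$ be real polynomials of degree at most $\kappa$ in $N$ variables. Their signs form at most $(4e\kappa m/N)^N$ distinct vectors in $\{-1,1\}^m$.
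\end{theorem}

\begin{lemma}[Lifting]\label{lem:lift}
Let $P_{xy}$ and $Q_{xy}$, for distinct $x,y\in V$, be polynomials of degree at most $\kappa$ in $N$ variables, where $\kappa,N\ge1$. Suppose that every $\rho\in\D$ has a number $\Gamma\ge1$ with the following property. For each $\omega\in(0,1)$, there is a point of $\R^N$ at which
\[
Q_{xy}>0\quad\text{and}\quad\Gamma^{-1}\omega^{\rho(x,y)}\le P_{xy}/Q_{xy}\le\Gamma\omega^{\rho(x,y)}\qquad\text{for all }x\ne y.
\]
Then $\VC(\D)=O(N\log(2\kappa))$.
\end{lemma}
\begin{proof}
Add a variable $\lambda$, and associate with the triplet $(x,y,z)$ the polynomial
\[
f_{xyz}=P_{xy}Q_{xz}-\lambda P_{xz}Q_{xy}.
\]
Fix $\rho\in\D$, and let $\eta>0$ be at most the difference between any two distinct values of $\rho$. Choose $\omega$ with $\omega^{-\eta/2}>\Gamma^2$, and set $\lambda=\omega^{-\eta/2}$.

At the point given by the hypothesis, consider the ratio of $P_{xy}/Q_{xy}$ to $P_{xz}/Q_{xz}$. If $\rho(x,y)<\rho(x,z)$, it is at least $\Gamma^{-2}\omega^{-\eta}>\lambda$. Otherwise it is at most $\Gamma^2<\lambda$. So $f_{xyz}$ is positive on triplets labeled $1$ and negative on triplets labeled $0$.

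If $m=\zeta(N+1)$ triplets are shattered and $\zeta\ge1$, Theorem~\ref{th:warren} gives $2^\zeta\le4e(2\kappa+1)\zeta$. Hence $\zeta=O(\log(2\kappa))$.
\end{proof}

\subsection{Bounded Treewidth and $\ell_\infty$}
\begin{proof}[Proof of Theorem~\ref{th:vc}]
\emph{Upper bound.} For each item $x\in V$, introduce variables $s_x,s'_x\in\R$ and $u_x,w_x\in\R^{3t+3}$. There are $N=(6t+8)n$ variables in total. Put
\[
P_{xy}=\ip{u_x,w_y},\qquad Q_{xy}=(s_x-s'_y)^2 .
\]
These quadratic polynomials do not depend on the underlying graph.

Given $\rho$ and $\omega$, replace each edge of the graph by two opposite arcs and apply Lemma~\ref{lem:tw}. Then apply Theorem~\ref{th:gap} with $\delta=\frac12\min_{x,y\in V}\omega^{\rho(x,y)}$. Keep the values belonging to $x^+$ and $x^-$ for $x\in V$. At this point, $P_{xy}/Q_{xy}$ lies between $\frac12\omega^{\rho(x,y)}$ and $(\Gamma+\frac12)\omega^{\rho(x,y)}$. Lemma~\ref{lem:lift} gives the bound $O(nt)$.

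\emph{Lower bound.} Let $k=\min\{t,\lfloor n/3\rfloor\}$, and name the items $x_1,\dots,x_k$, $z$, and $y_1,\dots,y_{n-k-1}$. Join every $x_i$ to $z$ and to every $y_j$. This bipartite graph has treewidth at most $k$. Give $x_iz$ length $4$, and give each $x_iy_j$ length $3$ or $5$. Every edge is a shortest path, because any alternative has length at least $9$. So the $k(n-k-1)\ge kn/3$ triplets $(x_i,y_j,z)$ are shattered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lp} for $\ell_\infty$]
\emph{Upper bound.} Use $2nd$ variables $\xi^+_{x,i},\xi^-_{x,i}$, and put
\[
P_{xy}=1,\qquad Q_{xy}=\sum_{i=1}^d\big(\xi^+_{x,i}\xi^-_{y,i}+\xi^-_{x,i}\xi^+_{y,i}\big).
\]
Given an embedding $\phi:V\to\R^d$, substitute $\xi^\pm_{x,i}=\omega^{\pm\phi_i(x)}$. The largest of the $2d$ terms of $Q_{xy}$ is $\omega^{-\|\phi(x)-\phi(y)\|_\infty}$. So Lemma~\ref{lem:lift} applies with $\Gamma=2d$ and $\kappa=2$, and gives $O(nd)$.

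\emph{Lower bound.} Use the triplets of the previous proof, with $k=\min\{d,\lfloor n/3\rfloor\}$. Place $x_i$ at $4e_i$, place $z$ at the origin, and place each $y_j$ at an arbitrary point of $\{-1,1\}^k$. The distance from $x_i$ to $y_j$ is $3$ or $5$, according to the $i$th coordinate of $y_j$. The distance from $x_i$ to $z$ is $4$.
\end{proof}

\subsection{The Upper Bound for Odd $p$}
\citet{alon} fix the complete order of the items in each coordinate. It is enough to fix the comparisons that the triplets use.

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:lp} for odd $p$]
Suppose that $m=\zeta nd$ triplets are shattered, with $\zeta\ge2$. Fix an embedding $\phi$. For sufficiently small $\lambda>0$, the quantity
\begin{equation}\label{eq:odd}
\|\phi(x)-\phi(z)\|_p^p-\|\phi(x)-\phi(y)\|_p^p-\lambda
\end{equation}
is positive on triplets labeled $1$ and negative on the others. A small perturbation of $\phi$ preserves these signs and makes the values in each coordinate distinct.

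In coordinate $i$, consider the $2m$ linear forms $\phi_i(x)-\phi_i(y)$ and $\phi_i(x)-\phi_i(z)$ that occur in the triplets. By Theorem~\ref{th:warren}, they have at most $(8em/n)^n$ sign vectors. Once these signs are fixed in all $d$ coordinates, \eqref{eq:odd} is a polynomial of degree at most $p$ in $nd+1\le2nd$ variables. A second application of Theorem~\ref{th:warren} gives
\[
2^{\zeta nd}\le(8e\zeta d)^{nd}\,(4ep\zeta)^{2nd}.
\]
Therefore $\zeta=O(\log(2pd))$.
\end{proof}

\subsection{The Lower Bound when $p$ Is Not Even}
Fix a real $p\ge1$ that is not an even integer, and let $r=\lfloor p\rfloor+1$. We need two lemmas, both proved in Appendix~\ref{app}. The first says that $r$ coordinates can test whether a number is near a prescribed value.

\begin{lemma}[Bump]\label{lem:bump}
There are reals $\alpha_1,\dots,\alpha_r$ and $\beta_1,\dots,\beta_r$ such that
\[
f(u)=\sum_{i=1}^r\big(|u-\alpha_i|^p-|u-\beta_i|^p\big)
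\]
satisfies $f(0)>0$ and $f(u)\to0$ as $|u|\to\infty$.
\end{lemma}

For $p=1$, one may take $f(u)=|u+1|+|u-1|-2|u|$. The second lemma assigns such tests to groups of anchors.

\begin{lemma}[Selection]\label{lem:select}
Let $b\ge1$ be an integer, $q=2^b$ and $\nu=q^2/2$. There are sets $S(g,\sigma)\subseteq[b]$, for $g\in[\nu]$ and $\sigma\in[q^2]$, with the following property. For all $S_1,\dots,S_\nu\subseteq[b]$ there is an injection $\pi:[\nu]\to[q^2]$ such that $S(g,\pi(g))=S_g$ for every $g$.
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:lp} for finite $p$]
Fix $b,q,\nu$ as in Lemma~\ref{lem:select}. We use $q^2$ blocks of $r$ coordinates each, and one extra coordinate. Choose $R>0$ such that $|f(u)|<f(0)/(2\nu)$ whenever $|u|\ge R$.

\emph{Anchors.} There are $\mu=b\nu$ anchors $x_{g,j}$, for $g\in[\nu]$ and $j\in[b]$. In block $\sigma$, all coordinates of $x_{g,j}$ equal $Rg$ if $j\in S(g,\sigma)$, and equal $0$ otherwise. The extra coordinate is $0$.

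\emph{One pair.} Take two further items $y,z$ and any labeling of the $\mu$ triplets $(x_{g,j},y,z)$. Let $S_g$ be the set of those $j$ whose triplet has label $1$, and let $\pi$ be given by Lemma~\ref{lem:select}. In block $\pi(g)$, give $z$ the coordinates $(Rg+\alpha_i)_{i\le r}$ and give $y$ the coordinates $(Rg+\beta_i)_{i\le r}$. In the other blocks, set both to zero. In the extra coordinate, give $z$ the value $0$ and give $y$ the value $(f(0)/2)^{1/p}$.

For $x=x_{g,j}$, write $x^\sigma$ for the common value of its coordinates in block $\sigma$. Then
\[
\|x-z\|_p^p-\|x-y\|_p^p=\sum_{g'=1}^{\nu}f\big(x^{\pi(g')}-Rg'\big)-\frac{f(0)}2 .
\]
Every argument of $f$ is an integer multiple of $R$. It is zero exactly when $g'=g$ and $j\in S(g,\pi(g))=S_g$. The terms with nonzero arguments have total absolute value less than $f(0)/2$. So the expression is positive if $j\in S_g$, and negative otherwise. This realizes the labeling.

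\emph{Many pairs.} The positions of the anchors do not depend on the labeling. We can therefore split the other items into disjoint pairs and treat each pair separately. This shatters $\mu\lfloor(n-\mu)/2\rfloor$ triplets.

\emph{Choice of $b$.} Take the largest $b\ge1$ with $rq^2+1\le d$ and $\mu\le n/2$. If there is none, then $d\le4r$ or $n=3$. In that case it suffices to shatter the $n-2$ triplets with fixed $y$ and $z$, which is possible on a line.

Otherwise $n\ge4$, and we shatter at least $\mu n/8$ triplets. One of the two conditions fails for $b+1$. If the first fails, then $q^2\ge d/(4r)$, and so $\mu=bq^2/2=\Omega_p(d\log(2d))$. If the second fails, then $8\mu\ge2(b+1)q^2>n/2$. In both cases the shattered set has size $\Omega_p(\min\{nd\log(2d),n^2\})$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem[Alon et al.(2024)]{alon} N.~Alon, D.~Avdiukhin, D.~Elboim, O.~Fischer and G.~Yaroslavtsev. Optimal sample complexity of contrastive learning. \emph{ICLR}, 2024. arXiv:2312.00379.
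\bibitem[Arvanitakis et al.(2026a)]{quartets} D.~Arvanitakis, V.~Chatziafratis, Y.~Luo and K.~Makarychev. Optimal phylogenetic reconstruction from sampled quartets. \emph{STOC}, 2026. arXiv:2604.17461.
\bibitem[Arvanitakis et al.(2026b)]{margin} D.~Arvanitakis, V.~Chatziafratis, Y.~Luo and K.~Makarychev. Optimal VC dimension of contrastive learning with margin. arXiv:2609.38834, 2026.
\bibitem[Bodlaender and Hagerup(1998)]{bh} H.~L.~Bodlaender and T.~Hagerup. Parallel algorithms with optimal speedup for bounded treewidth. \emph{SIAM J. Comput.}, 27, 1998.
\bibitem[Chandrasekaran et al.(2006)]{cgp} S.~Chandrasekaran, M.~Gu and T.~Pals. A fast ULV decomposition solver for hierarchically semiseparable representations. \emph{SIAM J. Matrix Anal. Appl.}, 28, 2006.
\bibitem[Felsner et al.(2020)]{fmm} S.~Felsner, T.~M\'esz\'aros and P.~Micek. Boolean dimension and tree-width. \emph{Combinatorica}, 40, 2020.
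\bibitem[Gillibert et al.(2022)]{glm} P.~Gillibert, T.~Lachmann and C.~M\"ullner. The VC-dimension of axis-parallel boxes on the torus. \emph{J. Complexity}, 68, 2022.
\bibitem[Gokhale et al.(2026)]{gokhale} P.~Gokhale, P.~Indyk, Y.~Liu, S.~Silwal, T.~C.~Wang and H.~Xu. Compact geometric representations of hierarchies. arXiv:2606.18520, 2026.
\bibitem[Goldberg and Jerrum(1995)]{gj} P.~W.~Goldberg and M.~R.~Jerrum. Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers. \emph{Machine Learning}, 18, 1995.
\bibitem[Joret et al.(2024)]{jmpw} G.~Joret, P.~Micek, M.~Pilipczuk and B.~Walczak. Cliquewidth and dimension. \emph{SODA}, 2024.
\bibitem[Pan(2013)]{pan} V.~Y.~Pan. Transformations of matrix structures work again. arXiv:1303.0353, 2013.
\bibitem[Shalev-Shwartz and Ben-David(2014)]{ssbd} S.~Shalev-Shwartz and S.~Ben-David. \emph{Understanding Machine Learning}. Cambridge University Press, 2014.
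\bibitem[Speyer and Sturmfels(2004)]{ss} D.~Speyer and B.~Sturmfels. The tropical Grassmannian. \emph{Adv. Geom.}, 4, 2004.
\bibitem[Warren(1968)]{warren} H.~E.~Warren. Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.}, 133, 1968.
\bibitem[Wolff(1999)]{wolff} T.~Wolff. Recent work connected with the Kakeya problem. In \emph{Prospects in Mathematics}. AMS, 1999.
\bibitem[You et al.(2025)]{you} C.~You et al. Hierarchical retrieval: the geometry and a pretrain-finetune recipe. \emph{NeurIPS}, 2025.
\end{thebibliography}

\appendix
\section{Auxiliary Lemmas for Section~\ref{sec:vc}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:bump}]
Let $\alpha_i=i$. For small $c\ne0$, the polynomial $\prod_i(u-\alpha_i)-c$ has $r$ real roots $\beta_1,\dots,\beta_r$, and none of them equals any $\alpha_i$. This polynomial differs from $\prod_i(u-\alpha_i)$ only in its constant term. By Newton's identities,
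\[
\sum_i\alpha_i^j=\sum_i\beta_i^j\qquad\text{for }0\le j<r .
\]
For fixed $\alpha$ and $|u|\to\infty$, we have
\[
|u-\alpha|^p=|u|^p\sum_{j<r}\binom pj\Big(-\frac{\alpha}{u}\Big)^j+O(|u|^{p-r}).
\]
The displayed terms cancel in $f$. Hence $f(u)=O(|u|^{p-r})$, which tends to zero because $r>p$.

Near $u=\alpha_1$, every term of $f$ other than $|u-\alpha_1|^p$ is infinitely differentiable. That term is not, because $p$ is not an even integer. So $f(u_0)\ne0$ for some $u_0$. Subtract $u_0$ from all the $\alpha_i$ and $\beta_i$, and exchange the two lists if necessary, to obtain $f(0)>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
Identify the subsets of $[b]$ with the elements of the field $\mathbb F_q$. Identify $[q^2]$ with $\mathbb F_q^2$, and $[\nu]$ with $\mathbb F_q\times[q/2]$. For $g=(a,i)$ and $\sigma=(u,v)$, define $S(g,\sigma)=au+v$.

Given $S_g$, the indices $\sigma$ with $S(g,\sigma)=S_g$ form a line with $q$ points. Two such lines with different values of $a$ meet in exactly one point. Consider any set of indices $g$ in which $j\le q$ different values of $a$ occur. It has at most $jq/2$ members. As in the planar Kakeya bound \citep{wolff}, their lines cover at least
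\[
jq-\binom j2\ge\frac{jq}2
\]
points. Hall's marriage theorem now gives distinct points $\pi(g)$, one on the line of each $g$.
\end{proof}

\end{document}
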